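\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\snr}{\mathsf{SNR}}
\newcommand{\seff}{\mathsf{SNR}_{\mathrm{eff}}}
\newcommand{\diag}{\mathop{\mathrm{diag}}}
\newcommand{\trace}{\mathop{\mathrm{trace}}}

\begin{document}

\title{The Gap to Capacity of Precoded Integer-Forcing:\\ Matching Upper and Lower Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Precoded integer-forcing is studied over the open-loop Gaussian multiple-input multiple-output channel with $M$ transmit antennas. Ordentlich and Erez bounded its worst-case gap to capacity by a quantity that is never below $7M\log M+3M$ bits. It is shown that a gap of $2M\log M+O(M)$ is achievable for every $M$, and that $2M\log(2M)$ is achievable with a perfect space-time code when $M$ is a power of two. For the Golden code, the guarantee improves from $15.24$ to $2.59$ bits. A converse shows that the constant $2$ is optimal among unitary precoders of any size. The converse also covers the slightly overloaded precoders used here for general $M$, and it is tight to within $O(M)$ when the precoder spans $O(M)$ channel uses.
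\end{abstract}

\section{Introduction}

A transmitter with several antennas often has to choose its code without knowing the channel. The basic model for this situation is the Gaussian multiple-input multiple-output (MIMO) channel
\[
y=Hx+z,\qquad \mathbb{E}\|x\|^2\le M\cdot\snr,
\]
where $H\in\CC^{N\times M}$ is fixed and known to the receiver, and the entries of $z$ are independent standard complex Gaussians. A white Gaussian input yields the mutual information\footnote{Throughout, $\log$ is the binary logarithm and $\ln$ the natural one. The conjugate transpose is denoted by $\dagger$, and $\|\cdot\|_F$ and $\|\cdot\|_{\rm op}$ are the Frobenius and operator norms.}
\[
C(H)=\log\det B,\qquad B\triangleq I+\snr\, H^\dagger H .
\]
The matrices $H$ that share a value $C$ of this quantity form a compound channel of capacity $C$.

One would like to approach this capacity using only linear processing and codes for a scalar channel. Ordentlich and Erez~\cite{oe15} showed that \emph{precoded integer-forcing} does so up to a loss that is bounded uniformly in $H$, $N$ and $\snr$. In this scheme, streams encoded with one lattice code are mixed across antennas and time by a fixed matrix, and are recovered by the integer-forcing (IF) receiver of Zhan, Nazer, Erez and Gastpar~\cite{zneg14}. When the matrix generates a perfect space-time code~\cite{orbv06,esk07} with minimum squared determinant $\delta_{\min}$, the loss is at most
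\begin{equation}
\log\frac1{\delta_{\min}}+3M\log(2M^2)\label{eq:old}
\end{equation}
bits per channel use~\cite[Theorem 5]{oe15}. A perfect code contains matrices of unit Frobenius norm, so $\delta_{\min}\le M^{-M}$ and~\eqref{eq:old} is at least $7M\log M+3M$.

This leaves open how much of the loss is due to the analysis and how much to the architecture. For example, it does not tell whether a better precoder could make the loss per antenna bounded.

\subsection{Our Contribution}

We show that the gap can be reduced to $2M\log M+O(M)$ (Theorem~\ref{thm:ach}). The IF rate is governed by the last successive minimum of a lattice determined by the channel and the precoder. The analysis in~\cite{oe15} controls it through the dual lattice. We control it directly. The channel acts on code matrices from the left, whereas an algebraic code is preserved by many multiplications from the right. If these multipliers have bounded norm, a single short lattice vector produces a full set of independent short vectors.

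When $M$ is a power of two, a known perfect code has such multipliers, and its gap is at most $2M\log(2M)$. For other $M$ we delete rows from a code with slightly more than $M$ antennas. The input remains white, but the number of streams per transmitted symbol, which we call the \emph{load}, exceeds one by $O(1/\log^2M)$. For the Golden code, the same idea lowers the $15.24$ bits of~\cite[Example 2]{oe15} to $\log 6<2.59$ bits (Proposition~\ref{prop:golden}).

We then prove a converse (Theorem~\ref{thm:conv}). Every precoder with white output and load $1+O(1/\log M)$, and in particular every unitary precoder, has gap at least
\[
2M\log M-M\log\log M-O(M).
\]
No algebraic structure is assumed, and the number $T$ of channel uses spanned by the precoder is arbitrary. For $T=O(M)$ the $\log\log M$ term disappears. At arbitrary load we prove the lower bound $(1-o(1))M\log M$ (Theorem~\ref{thm:load}). Thus no precoder with white output has a bounded loss per antenna.

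\subsection{Related Work}

To our knowledge,~\eqref{eq:old} and its refinement for small $M$ in~\cite{oe15} are the best previous worst-case guarantees for precoded IF over general MIMO channels, and no lower bound growing with $M$ was known for arbitrary precoders. Fischler and Erez~\cite{fe14} obtained sharper guarantees for parallel channels. Domanovitz and Erez bounded the outage probability of random unitary precoding from above~\cite{de16} and, for two antennas, from below~\cite{de17}. Their upper bound combines a random rotation with a union bound over short integer vectors. Our converse uses this device in the opposite direction, to find a bad channel.

Campello, Ling and Belfiore~\cite{clb} achieve the compound capacity with algebraic lattice codes. They also give a decoupled scheme, with a gap smaller than that of~\cite{oe15}, expressed in terms of a unit group. Its decoder works in an algebraic lattice spanning all antennas, rather than with scalar codes. Luzzi and Vehkalahti~\cite{lv} obtain constant gaps for fading channels using multi-block division algebra codes. These architectures differ from the one studied here. The multiplicative structure of a code is also exploited in the algebraic reduction of~\cite{lrb}.

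Several of our tools are borrowed. That ring multiplication makes the successive minima of an ideal lattice comparable is a standard observation in lattice cryptography~\cite{lm06,pr07}; see~\cite{lcl} for module lattices in compute-and-forward. The codes for powers of two, the non-norm elements of the form $\varpi/\bar\varpi$, and row deletion all appear in~\cite{esk07}. The rotated integer lattices in our second family of codes are those of~\cite{bov04}. Lemma~\ref{lem:primes} is a short-interval version of the argument of Gupta and Murty~\cite{gm84} and Heath-Brown~\cite{hb86} on Artin's conjecture.

\subsection{Paper Outline}

Section~\ref{sec:IF} defines the scheme and bounds its effective signal-to-noise ratio (SNR). Section~\ref{sec:ST} constructs the precoders, and Section~\ref{sec:test} introduces the channels used in the converse. The upper and lower bounds are proved in Section~\ref{sec:main} and discussed in Section~\ref{sec:disc}.

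\section{Performance of Precoded Integer-Forcing}
\label{sec:IF}

\subsection{Description of the Scheme}

\begin{definition}
A \emph{precoder} for $M$ antennas and $T$ channel uses is a matrix $P\in\CC^{MT\times K}$ with $PP^\dagger=I$. Its \emph{load} is $\beta\triangleq K/(MT)\ge1$.
\end{definition}

The condition $PP^\dagger=I$ says that $K$ uncorrelated complex streams of power $\snr$ produce a white input that meets the power constraint. The case $\beta=1$ is that of unitary precoders, which is the setting of~\cite{oe15}.

For $a\in\CC^K$, let $X(a)$ be the $M\times T$ matrix whose stacked columns form $Pa$. Then $\|X(a)\|_F\le\|a\|$, with equality for unitary $P$. The receiver applies IF to the aggregate channel $\bar H=(I_T\otimes H)P$. Put
\[
Q\triangleq(I+\snr\,\bar H^\dagger\bar H)^{-1}=I-P^\dagger P+P^\dagger(I_T\otimes B^{-1})P ,
\]
so that $\det Q=2^{-TC(H)}$ and
\begin{equation}
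q(a)\triangleq a^\dagger Qa=\|a\|^2-\|X(a)\|_F^2+\|B^{-1/2}X(a)\|_F^2 .\label{eq:q}
\end{equation}
With the norm $\sqrt q$, the group $\ZZ[i]^K$ is a lattice of real dimension $2K$ and covolume $2^{-TC(H)}$. Its $j$th successive minimum $\lambda_j$ is the least $\lambda$ for which $j$ vectors of $\ZZ[i]^K$, linearly independent over $\RR$, satisfy $q(a)\le\lambda^2$.

We use the following coding theorem~\cite{zneg14},~\cite[Section II]{oe15}. With good nested lattice codes, precoded IF achieves every rate below
\begin{equation}
R(P,H)\triangleq\frac KT\log\seff,\qquad \seff\triangleq\lambda_{2K}^{-2}.\label{eq:rate}
\end{equation}
All our results, including the converses, concern this standard rate expression.

\begin{definition}
The \emph{gap} of a precoder is $\Gamma(P)\triangleq\sup_H\,[C(H)-R(P,H)]$, where $H$ ranges over all matrices with $M$ columns.
\end{definition}

\subsection{Bounding the Effective SNR}

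The next lemma collects three standard facts.

\begin{lemma}\label{lem:basic}
For every precoder and every channel, $0\le R(P,H)\le C(H)$ and
\begin{equation}
\lambda_1^2\le\frac2\pi(K+1)\,2^{-TC(H)/K}.\label{eq:mink}
\end{equation}
Moreover, every nonzero $b\in\ZZ[i]^K$ satisfies
\begin{equation}
\seff\le\|b\|^2+\snr\,\|HX(b)\|_F^2.\label{eq:dual}
\end{equation}
\end{lemma}

\begin{proof}
Since $q(a)\le\|a\|^2$, we have $\lambda_{2K}\le1$. Hadamard's inequality gives $\lambda_{2K}^{2K}\ge2^{-TC(H)}$. These are the two bounds on the rate.

The unit ball of $\RR^{2K}$ has volume $\pi^K/K!$. Hence Minkowski's first theorem gives $\lambda_1^2\le\frac4\pi(K!)^{1/K}2^{-TC(H)/K}$, and~\eqref{eq:mink} follows from $(K!)^{1/K}\le(K+1)/2$.

Finally, among $2K$ independent vectors with $q(a)\le1/\seff$, there is one for which the integer $\mathrm{Re}(b^\dagger a)$ is nonzero. By the Cauchy--Schwarz inequality, $1\le q(a)\,b^\dagger Q^{-1}b$, which gives~\eqref{eq:dual}.
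\end{proof}

The following lemma converts~\eqref{eq:mink} into an achievable rate.

\begin{lemma}[Right multipliers]\label{lem:mult}
Let $P$ be a unitary precoder for $m$ antennas and $m$ channel uses, and let $\Lambda=\{X(a):a\in\ZZ[i]^{m^2}\}$. Assume that every nonzero matrix in $\Lambda$ is invertible. Assume also that there are matrices $E_1,\dots,E_{m^2}$, linearly independent over $\CC$, with $\Lambda E_j\subseteq\Lambda$ and $\|E_j\|_{\rm op}^2\le\kappa$. Then
\[
\Gamma(P)\le m\log\Big(\frac{2\kappa}{\pi}(m^2+1)\Big).
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:q}, the length of $X\in\Lambda$ is $\|B^{-1/2}X\|_F$. Let $X_0\in\Lambda$ have length $\lambda_1$. The $2m^2$ matrices $X_0E_j$ and $iX_0E_j$ belong to $\Lambda$ and have length at most $\sqrt\kappa\,\lambda_1$. They are independent over $\RR$ because $X_0$ is invertible. Therefore
\[
\frac1{\seff}\le\kappa\lambda_1^2\le\frac{2\kappa}\pi(m^2+1)\,2^{-C(H)/m},
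\]
and the claim follows from~\eqref{eq:rate} with $K/T=m$.
\end{proof}

\begin{remark}
The dual-lattice analysis can also be tightened, but by less. For a perfect code, the inequality of arithmetic and geometric means gives $\|B^{1/2}X\|_F^2\ge M(\delta_{\min}2^{C(H)})^{1/M}$ for all nonzero code matrices. By~\cite[Theorem 2]{oe15}, $\seff$ exceeds the minimum of the left side divided by $4M^4$. Thus every perfect code has gap at most $\log(1/\delta_{\min})+M\log(4M^3)$. This is smaller than~\eqref{eq:old}, but never below $4M\log M$.
\end{remark}

\section{Space-Time Codes with Small Multipliers}
\label{sec:ST}

\subsection{Codes from Cyclic Division Algebras}

Let $\LL\subset\CC$ be a cyclic extension of $\QQ(i)$ of degree $m$, with Galois group generated by $\sigma$. For $x\in\LL$ write $D(x)=\diag(x,\sigma x,\dots,\sigma^{m-1}x)$. Suppose that we are given the following data.
\begin{enumerate}
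\item Gaussian primes $\varpi_1,\dots,\varpi_\nu$, unramified in $\LL$, whose norms are distinct rational primes congruent to $1$ modulo $4$, and whose Frobenius elements together generate the Galois group. We put $\varpi=\varpi_1\cdots\varpi_\nu$ and $\gamma=\varpi/\bar\varpi$.
\item A $\sigma$-stable subring $\mathcal O\subset\LL$ with a $\ZZ[i]$-basis $\omega_1,\dots,\omega_m$, and an invertible diagonal matrix $W$ such that the matrices $WD(\omega_t)$ are orthonormal for the Frobenius inner product.
\item A basis $y_1,\dots,y_m$ of $\LL$ over $\QQ(i)$, contained in $\mathcal O$, with $\|D(y_t)\|_{\rm op}\le\rho$ for all $t$.
\end{enumerate}

\begin{lemma}\label{lem:cda}
Given these data, there is a unitary precoder for $m$ antennas and $m$ channel uses that satisfies the assumptions of Lemma~\ref{lem:mult} with $\kappa=\rho^2|\varpi|^2$.
\end{lemma}

\begin{proof}
Define the unitary matrix $U$ on the standard basis by $Ue_j=e_{j+1}$ for $j<m$ and $Ue_m=\gamma e_1$. Then $U^m=\gamma I$ and $D(x)U=UD(\sigma x)$. The matrices $U^0,\dots,U^{m-1}$ have disjoint supports, so the $m^2$ matrices $WD(\omega_t)U^j$ are orthonormal. Take their vectorizations as the columns of $P$. This gives
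\[
\Lambda=\Big\{W\sum_{j=0}^{m-1}D(x_j)U^j:\ x_j\in\mathcal O\Big\}.
\]

The sums $\sum_jD(x_j)U^j$ with $x_j\in\LL$ form a cyclic algebra. By Wedderburn's criterion~\cite[Section 15.1]{pierce}, it is a division algebra if $\gamma^t$ is not a norm from $\LL$ to $\QQ(i)$ for any $0<t<m$. The valuation of a norm at $\varpi_j$ is divisible by the residue degree $f_j$, which is the order of the Frobenius element of $\varpi_j$. The valuation of $\gamma^t$ at $\varpi_j$ is $t$. Thus, if $\gamma^t$ is a norm, then $t$ is divisible by $\mathrm{lcm}(f_1,\dots,f_\nu)=m$. Hence the nonzero matrices of $\Lambda$ are invertible.

As multipliers take $\bar\varpi D(y_t)U^l$ for $1\le t\le m$ and $0\le l<m$. Their operator norms are at most $\rho|\varpi|$. They are linearly independent, because different $l$ give disjoint supports and the matrix $(\sigma^jy_t)_{j,t}$ is nonsingular. Finally,
\[
D(x)U^j\cdot\bar\varpi D(y)U^l=\bar\varpi\,D\big(x\,\sigma^{-j}(y)\big)U^{j+l}.
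\]
Since $j+l<2m$, reducing the exponent modulo $m$ introduces at most one factor $\gamma$, and $\bar\varpi\gamma=\varpi\in\ZZ[i]$. So each multiplier maps $\Lambda$ into itself.
\end{proof}

We apply the lemma to two families of fields in which $\kappa$ does not grow with $m$. Call a prime $p>29$ \emph{admissible} if $5,13,17,29$ together generate $(\ZZ/p\ZZ)^\times/\{\pm1\}$.

\begin{corollary}\label{cor:families}
The assumptions of Lemma~\ref{lem:mult} can be met with $\kappa=5$ when $m\ge2$ is a power of two, and with $\kappa=128180$ when $2m+1$ is an admissible prime.
\end{corollary}

\begin{proof}
In the first case let $\zeta=e^{2\pi i/(4m)}$, $\LL=\QQ(\zeta)$ and $\mathcal O=\ZZ[\zeta]$. The Galois group over $\QQ(i)$ consists of the residues modulo $4m$ that are $1$ modulo $4$. It is generated by $5$, the Frobenius element of $\varpi=2+i$. Take $\omega_t=y_t=\zeta^{t-1}$ and $W=I/\sqrt m$. The conjugates of $\zeta$ are the $m$ roots of $z^m=i$. This gives the required orthonormality, and $\rho=1$.

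In the second case let $p=2m+1$, $\xi=2\cos(2\pi/p)$, $\LL=\QQ(i,\xi)$ and $\mathcal O=\ZZ[i][\xi]$. The Galois group is $(\ZZ/p\ZZ)^\times/\{\pm1\}$. The Gaussian primes $2+i$, $3+2i$, $4+i$, $5+2i$ have Frobenius elements $5,13,17,29$, and $|\varpi|^2=32045$. Take
\[
\omega_t=\frac{\sin(2\pi t/p)}{\sin(2\pi/p)},\qquad y_1=1,\qquad y_t=2\cos\frac{2\pi(t-1)}p\quad(t\ge2).
\]
Both $\omega_t$ and $y_t$ are monic integer polynomials of degree $t-1$ in $\xi$. Hence both families are bases of $\mathcal O$, and we may take $\rho=2$. Index the conjugates of $\xi$ as $2\cos(2\pi b/p)$, $1\le b\le m$, and let the corresponding entry of $W$ be $\frac2{\sqrt p}\sin(2\pi b/p)$. The diagonal entries of $WD(\omega_t)$ are then $\frac2{\sqrt p}\sin(2\pi tb/p)$. Orthonormality follows from
\[
\sum_{b=1}^m\sin\frac{2\pi tb}p\,\sin\frac{2\pi t'b}p=\frac p4\,\mathbf 1\{t=t'\},\qquad1\le t,t'\le m.
\]
Thus $\kappa=4\cdot32045$.
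\end{proof}

\subsection{An Arbitrary Number of Antennas}

\begin{lemma}[Row deletion]\label{lem:del}
Let $P$ be a unitary precoder for $m$ antennas and $m$ channel uses, and let $M\le m$. There is a precoder $P'$ for $M$ antennas with $T=m$, load $m/M$, and $\Gamma(P')\le\Gamma(P)$.
\end{lemma}

\begin{proof}
Keep the rows of $P$ that feed the first $M$ antennas. They are orthonormal. Moreover, $(I_m\otimes H)P'=(I_m\otimes[H\ \,0])P$ and $C(H)=C([H\ \,0])$.
\end{proof}

Rounding $M$ up to a power of two may double the gap. The next lemma, proved in Appendix~\ref{app:primes}, shows that the second family is dense enough to avoid this.

\begin{lemma}\label{lem:primes}
For every sufficiently large $x$, the interval $(x,\,x+x/\ln^2x]$ contains an admissible prime.
\end{lemma}

\section{A Family of Test Channels}
\label{sec:test}

Fix an arbitrary precoder. For an orthogonal projection $\Pi$ of rank $k$ on $\CC^M$ and a number $S\ge1$, the \emph{test channel} $(\Pi,S)$ is
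\[
H=\sqrt{(S-1)/\snr}\;(I-\Pi).
\]
It has $C(H)=(M-k)\log S$. By~\eqref{eq:q},
\begin{equation}
q(a)=\|a\|^2-(1-1/S)\,\|(I-\Pi)X(a)\|_F^2,\label{eq:qtest}
\end{equation}
and consequently
\begin{equation}
q(a)\ge\|a\|^2/S,\qquad q(a)\ge\|\Pi X(a)\|_F^2.\label{eq:two}
\end{equation}
An integer vector is therefore useful to the receiver only if it is short and $X(a)$ is nearly annihilated by $\Pi$. We first show that one projection can defeat exponentially many candidates. We then show that the number of relevant candidates can be bounded independently of $T$.

\subsection{Choosing the Projection}

Let $\mu_1(X)\ge\dots\ge\mu_M(X)$ denote the eigenvalues of $XX^\dagger$.

\begin{lemma}\label{lem:proj}
Let $M>128$, $r=\lfloor M/2\rfloor$ and $k=\lceil M/(20\log M)\rceil$. Given at most $2^{0.024M^2}$ matrices $X\in\CC^{M\times T}$, each with $\mu_r(X)\ge M^{-9}$, there is an orthogonal projection $\Pi$ of rank $k$ such that $\|\Pi X\|_F^2>M^{-12}$ for all of them.
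\end{lemma}

\begin{proof}
Let $Z$ be a $k\times M$ matrix of independent standard complex Gaussians $z_{uv}$. By unitary invariance, $\|ZX\|_F^2$ has the law of $\sum_{u,v}\mu_v(X)|z_{uv}|^2$. This sum is at most $M^{-10}$ only if $|z_{uv}|^2\le1/M$ for all $u\le k$ and $v\le r$. The variables $|z_{uv}|^2$ are exponential with mean one, so
\[
\Pr\big(\|ZX\|_F^2\le M^{-10}\big)\le M^{-kr}\le2^{-M(M-1)/40}\le2^{-0.0248M^2}.
\]
The union of these events over the given matrices has probability less than $1/2$. By Markov's inequality, $\Pr(\|Z\|_F^2>M^2)\le k/M<1/2$. Choose a $Z$ of rank $k$ outside all these events, and let $\Pi$ project onto the range of $Z^\dagger$. Then $Z=Z\Pi$, and each given $X$ satisfies $M^{-10}<\|Z\Pi X\|_F^2\le M^2\|\Pi X\|_F^2$.
\end{proof}

\subsection{Localizing the Integer Vectors}

Let $F_j=X(e_j)$ be the matrix carrying the $j$th stream. Form a graph on $\{1,\dots,K\}$ in which distinct $u$ and $v$ are adjacent when $\|F_uF_v^\dagger\|_F>M^{-22}$. This graph does not depend on the channel.

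A nonzero $a\in\ZZ[i]^K$ is \emph{connected} if its support induces a connected subgraph. Every nonzero $a$ is the sum of its \emph{components}, namely its restrictions to the connected components of the subgraph induced by its support. Let $\mathcal N_j(s)$ be the set of connected $a$ with $a_j\ne0$ and $\|a\|^2\le s$.

\begin{lemma}[Localization]\label{lem:loc}
Let $M\ge3$.
\begin{enumerate}
\item For every $j$ and every $0<s\le M^2$, $|\mathcal N_j(s)|\le M^{94s}$.
\item On a test channel with $S\le M^{17}$, if $\|a\|^2\le M^2$, then every component $a'$ of $a$ satisfies $q(a')\le q(a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $PP^\dagger=I$, we have $\|F_u\|_F\le1$, and $\sum_v|\trace(YF_v^\dagger)|^2=\|Y\|_F^2$ for every $M\times T$ matrix $Y$. The $(g,h)$ entry of $F_uF_v^\dagger$ equals $\trace(YF_v^\dagger)$, where row $h$ of $Y$ is row $g$ of $F_u$ and its other rows are zero. Summing over $v$, $g$ and $h$ gives
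\[
\sum_v\|F_uF_v^\dagger\|_F^2=M\|F_u\|_F^2\le M.
\]
Hence all degrees in the graph are at most $M^{45}$.

Put $n=\lfloor s\rfloor$. The support of a vector in $\mathcal N_j(s)$ has at most $n$ elements. Traversing a spanning tree shows that it is the set visited by a walk of $2n$ steps from $j$, where pauses are allowed. There are therefore at most $(M^{45}+1)^{2n}$ possible supports. Each coordinate has at most $(2M+1)^2$ possible values. As $(M^{45}+1)(2M+1)\le M^{47}$, the first claim follows.

For the second claim, let $a''=a-a'$, which we may assume is nonzero. By~\eqref{eq:qtest},
\[
q(a)\ge q(a')+q(a'')-2\sum_{u,v}|a'_u|\,|a''_v|\,\big|\trace\big((I-\Pi)F_uF_v^\dagger\big)\big|.
\]
No edge joins the supports of $a'$ and $a''$, so each contributing trace has modulus at most $\sqrt M\,M^{-22}$. Since the coordinates are Gaussian integers,
\[
2\sum_{u,v}|a'_u||a''_v|\le\Big(\sum_u|a_u|\Big)^2\le\|a\|^4\le M^4.
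\]
The subtracted term is thus at most $M^{-17}$, while $q(a'')\ge1/S\ge M^{-17}$ by~\eqref{eq:two}.
\end{proof}

\section{Main Result}
\label{sec:main}

\subsection{Achievable Gap}

\begin{theorem}\label{thm:ach}
Let $M\ge2$.
\begin{enumerate}
\item If $m$ is the least power of two with $m\ge M$, there is a precoder with $T=m$, load $m/M$, and
\[
\Gamma(P)\le2m\log(2m).
\]
In particular, this precoder is unitary when $M$ is a power of two.
\item If $M$ is sufficiently large, there is a precoder with load $\beta\le1+1/\ln^2(2M)$, $T=\beta M$, and
\[
\Gamma(P)\le2M\log M+17M.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
For the first part, combine Corollary~\ref{cor:families} with Lemmas~\ref{lem:mult} and~\ref{lem:del}, and note that $\frac{10}\pi(m^2+1)\le4m^2$ for $m\ge2$.

For the second part, take the prime $p$ given by Lemma~\ref{lem:primes} with $x=2M$, and put $m=(p-1)/2$. Then $M\le m\le M+M/\ln^2(2M)$. Since $\log(2\cdot128180/\pi)<16.4$, the same three results give
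\[
\Gamma(P)\le m\log(m^2+1)+16.4\,m=2M\log M+16.4\,M+o(M),
\]
which is the required bound for large $M$.
\end{proof}

The first part alone improves on~\eqref{eq:old} for every $M\ge2$. It gives $8$ and $24$ bits for $M=2$ and $M=3$, where $7M\log M+3M$ is $20$ and more than $42$. For $M\ge4$ it gives less than $4M\log M+8M$. With two antennas one can do better still.

\begin{proposition}\label{prop:golden}
The generating matrix of the Golden code satisfies $\Gamma(P)\le\log6<2.59$.
\end{proposition}

\begin{proof}
See Appendix~\ref{app:golden}.
\end{proof}

\subsection{Converse}

\begin{theorem}\label{thm:conv}
Let $P$ be any precoder for $M\ge2$ antennas and $T$ channel uses, with load $\beta$. Put $\ell=\log(2+\min\{T/M,M\})$. Then
\begin{equation}
\Gamma(P)\ge2M\log M-M\log\ell-12(\beta-1)M\log M-14M.\label{eq:conv}
\end{equation}
\end{theorem}

\begin{proof}
Put $G=2^{\Gamma(P)/M}\ge1$, and note that $\ell>1$. We may assume that $M>128$, $\beta\le7/6$ and $G\le M^2$, since otherwise~\eqref{eq:conv} holds trivially. By~\eqref{eq:rate}, every test channel $(\Pi,S)$ with $\Pi$ of rank $k$ satisfies
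\begin{equation}
\seff\ge\big(S^{1-k/M}/G\big)^{1/\beta}.\label{eq:hyp}
\end{equation}

\emph{Step 1: short integer vectors give matrices that are not close to low rank.}
Let $r=\lfloor M/2\rfloor$, and let $a\in\ZZ[i]^K$ satisfy $0<\|a\|^2\le M^2/2$. Consider the test channel with $S=M^9$ in which $\Pi$ projects onto $r$ leading eigenvectors of $X(a)X(a)^\dagger$. By~\eqref{eq:hyp}, $\seff\ge M^{2.5/\beta}\ge M^2$. By~\eqref{eq:dual} with $b=a$,
\[
\seff\le\frac{M^2}2+M^9\sum_{v>r}\mu_v(X(a))\le\frac{M^2}2+M^{10}\mu_r(X(a)).
\]
Hence $\mu_r(X(a))\ge M^{-9}$.

\emph{Step 2: a small set of candidates.}
Let $s=2^{-12}M^2/\ell$. If $T>M^2$, take $\mathcal N=\mathcal N_1(s)$. In this case $\ell\ge\log M$, so Lemma~\ref{lem:loc} gives
\[
\log|\mathcal N|\le94\cdot2^{-12}M^2\le0.024M^2 .
\]
If $T\le M^2$, let $\mathcal N$ consist of all nonzero $a\in\ZZ[i]^K$ with $\|a\|^2\le s$. In this case $K\le2MT\le2^{\ell+1}M^2$. For $0<w\le1/2$,
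\[
|\mathcal N|\le w^{-s}\Big(\sum_{n\in\ZZ}w^{n^2}\Big)^{2K}\le w^{-s}(1+4w)^{2K}\le w^{-s}e^{8Kw}.
\]
The choice $w=2^{-16-\ell}/\ell$ makes $8Kw\le s$, and so
\[
\log|\mathcal N|\le s(\log e+16+\ell+\log\ell)\le20s\ell\le0.024M^2.
\]

Now let $k=\lceil M/(20\log M)\rceil$. By Step 1 and Lemma~\ref{lem:proj}, in both cases there is a projection $\Pi$ of rank $k$ with
\begin{equation}
\|\Pi X(a)\|_F^2>M^{-12}\qquad\text{for all }a\in\mathcal N.\label{eq:miss}
\end{equation}

\emph{Step 3: the receiver must use a long vector.}
Define $S$ by $S^{1-k/M}=GM^{12\beta}$. The right side lies between $1$ and $M^{16}$, and
\[
\frac kM\le\frac1{20\log M}+\frac1M<0.015.
\]
Therefore $1\le S\le M^{17}$, and
\begin{equation}
\log S^{k/M}\le\frac{17}{20}+\frac{17\log M}M<2.\label{eq:Sk}
\end{equation}
On the test channel $(\Pi,S)$, inequality~\eqref{eq:hyp} gives $\seff\ge M^{12}$. Thus there are $2K$ independent integer vectors with $q(a)\le M^{-12}$. Choose one whose first coordinate is nonzero.

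Suppose that $\|a\|^2\le s$. Then $\mathcal N$ contains a vector $a'$ with $q(a')\le M^{-12}$. Indeed, for $T\le M^2$ take $a'=a$. For $T>M^2$ take the component of $a$ containing the first coordinate and apply Lemma~\ref{lem:loc}. By~\eqref{eq:two}, such a vector contradicts~\eqref{eq:miss}.

Hence $\|a\|^2>s$, and~\eqref{eq:two} and~\eqref{eq:Sk} give
\[
\frac{2^{-12}M^2}{\ell}<\|a\|^2\le SM^{-12}=S^{k/M}\,G\,M^{12(\beta-1)}\le4\,G\,M^{12(\beta-1)}.
\]
Taking logarithms and multiplying by $M$ yields~\eqref{eq:conv}.
\end{proof}

Theorems~\ref{thm:ach} and~\ref{thm:conv} together give the following characterization.

\begin{corollary}\label{cor:tight}
Among precoders of load at most $1+1/\log M$, the infimum of the gap is $(2+o(1))M\log M$. Under the further restriction $T\le2M$, it is $2M\log M+O(M)$. If $M\ge2$ is a power of two, the infimum over unitary $M^2\times M^2$ matrices satisfies
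\[
2M\log M-15M\le\inf_P\Gamma(P)\le2M\log M+2M.
\]
\end{corollary}

\begin{remark}[Known capacity]
Adapting a unitary precoder to the capacity does not evade~\eqref{eq:conv}. For $\beta=1$, replacing $B$ by $tB$ with $t\ge1$ adds $M\log t$ to both $C(H)$ and $R(P,H)$. The proof only uses channels with $C(H)\le17M\log M$, and each can be scaled in this way to any larger capacity. Thus, for each $C\ge17M\log M$, the bound holds with the supremum in $\Gamma(P)$ restricted to $M\times M$ channels with $C(H)=C$.
\end{remark}

\begin{remark}[Successive cancellation]
For $T\le M^2$, the bound~\eqref{eq:conv} also holds for successive IF~\cite{oen13} with equal-rate streams. For that receiver, $1/\seff$ is the minimum, over ordered lists of $2K$ independent integer vectors, of the largest squared Gram--Schmidt length with respect to $q$. The proof uses only three facts in this range of $T$, and each remains true. First, $R\le C$, since the Gram--Schmidt lengths multiply to at least the covolume. Second,~\eqref{eq:dual} follows by considering the first vector in the list with $\mathrm{Re}(b^\dagger a)\ne0$, since orthogonalization does not change this number. Third, some nonzero integer vector has $q(a)\le1/\seff$, namely the first in the list.
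\end{remark}

Theorem~\ref{thm:conv} weakens as the load grows. Our last result shows that a large load can save at most a factor of two asymptotically.

\begin{theorem}\label{thm:load}
Every precoder for $M\ge2$ antennas, with any $T$ and any load, satisfies
\[
\Gamma(P)\ge M\log M-4M\log\log M-11M.
\]
\end{theorem}

\begin{proof}
Put $S=M/(100\log^2M)$. The bound is negative if $S\le1$, so assume that $S>1$. This forces $M>4000$. Let $u=\lceil M/\log M\rceil$ and $\theta=u/(2M)$, and let $\Pi$ be a uniformly random projection of rank $2u$.

For a unit vector $v$, the variable $\|\Pi v\|^2$ has the $\mathrm{Beta}(2u,M-2u)$ law. Hence
\[
\mathbb E\,\|\Pi v\|^{-2u}=\prod_{t=1}^u\frac{M-t}{2u-t}\le(M/u)^u.
\]
For $X\ne0$, the ratio $\|\Pi X\|_F^2/\|X\|_F^2$ is a convex combination of such variables, one for each nonzero column. Jensen's and Markov's inequalities therefore give $\Pr(\|\Pi X\|_F^2<\theta\|X\|_F^2)\le2^{-u}$.

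Call an index $j$ \emph{good} if $\|\Pi X(a)\|_F^2\ge\theta\|X(a)\|_F^2$ for all $a\in\mathcal N_j(S)$. By Lemma~\ref{lem:loc}, a given index fails to be good with probability at most
\[
M^{94S}2^{-u}\le2^{-0.06M/\log M}\le1/2.
\]
Fix a $\Pi$ for which at least half of the indices are good, and consider the test channel $(\Pi,S)$.

Take $2K$ independent integer vectors with $q(a)\le1/\seff\le1$. By~\eqref{eq:two} they satisfy $\|a\|^2\le S$. Their components span $\CC^K$ over $\RR$, and by Lemma~\ref{lem:loc} they also satisfy $q\le1/\seff$. If the support of a component $a'$ contains a good index, then~\eqref{eq:qtest} gives
\[
q_0(a')\triangleq\|a'\|^2-(1-\theta)\|X(a')\|_F^2\le q(a')\le1/\seff .
\]
The other components lie in the real span of the vectors $e_j$ and $ie_j$ with $j$ not good. There are at most $K$ such vectors, and each has $q_0\le1$. We can therefore select $2K$ independent integer vectors with $q_0\le1$, at least $K$ of which have $q_0\le1/\seff$.

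The form $q_0$ is~\eqref{eq:q} with $B=I/\theta$, so it gives $\ZZ[i]^K$ covolume $\theta^{MT}$. Hadamard's inequality now yields $\seff^{-K}\ge\theta^{2MT}$. Thus
\[
R(P,H)\le2M\log(1/\theta)\le2M\log\log M+2M.
\]
On the other hand,
\[
C(H)=(M-2u)\log S\ge M\log S-2M-2\log M\ge M\log M-2M\log\log M-9M.
\]
Subtracting the two bounds completes the proof.
\end{proof}

\section{Discussion and Summary}
\label{sec:disc}

For precoders of load at most $1+1/\log M$, the smallest worst-case loss of integer-forcing is $(2+o(1))\log M$ bits per transmit antenna. It is attained with $T=(1+o(1))M$, and longer precoders can gain at most $\log\log M+O(1)$ bits per antenna. The achievability proof does not use the value of the minimum determinant. This suggests the size of a code's right multipliers as a design criterion for IF precoders.

Some questions remain. We do not know whether the $\log\log M$ term in the converse is needed, or whether a heavily loaded precoder can bring the leading constant below $2$. For general $M$ our precoders are slightly overloaded, and we have not shown that exactly unitary ones attain the same gap. The constants in the lower bounds are not optimized, and these bounds are informative only for large $M$. Finally, the converses do not cover colored inputs or streams of unequal rates.

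\appendices

\section{Proof of Lemma~\ref{lem:primes}}
\label{app:primes}

We use two classical theorems, in which $\varphi$ denotes Euler's function.

\emph{The linear sieve}~\cite{iwaniec80}. Let $\mathcal S$ be a finite set of odd integers, let $Y>0$, and for odd squarefree $d$ write $|\{n\in\mathcal S:d\mid n\}|=Y/\varphi(d)+r_d$. For every fixed $v>2$ there is $c_v>0$ such that, for all large $z$, the number of elements of $\mathcal S$ with no prime factor below $z$ is at least
\[
c_v\frac Y{\ln z}-\sum_{d\le z^v}|r_d|,
\]
where the sum is over odd squarefree $d$.

\emph{The Bombieri--Vinogradov theorem}~\cite[Chapter 28]{davenport}. Let $\pi(y;d,b)$ count the primes up to $y$ that are congruent to $b$ modulo $d$. For fixed $\eta<1/2$ and $A>0$,
\[
\sum_{d\le x^\eta}\ \max_{2\le y\le x}\ \max_{(b,d)=1}\Big|\pi(y;d,b)-\frac{\mathrm{li}(y)}{\varphi(d)}\Big|=O\Big(\frac x{\ln^Ax}\Big).
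\]

Put $h=x/\ln^2x$. Let $\mathcal S$ consist of the numbers $(p-1)/2$, where $p\in(x,x+h]$ is a prime congruent to $3$ modulo $4$. Let $Y=(\mathrm{li}(x+h)-\mathrm{li}(x))/2$, which is asymptotic to $x/(2\ln^3x)$.

For odd $d$, the conditions $p\equiv3\pmod4$ and $d\mid(p-1)/2$ define one reduced class modulo $4d$, and $\varphi(4d)=2\varphi(d)$. The Bombieri--Vinogradov theorem therefore gives $\sum_{d\le x^{0.49}}|r_d|=O(x/\ln^5x)$. Apply the sieve with $z=x^{0.24}$ and $v=49/24$. For some $c>0$ and all large $x$, we obtain at least $cx/\ln^4x$ primes $p\in(x,x+h]$ such that $(p-1)/2$ has no prime factor below $z$.

Suppose that such a prime is not admissible. The subgroup generated by $5,13,17,29$ in $(\ZZ/p\ZZ)^\times/\{\pm1\}$ is then proper. Its index divides $(p-1)/2$, and so is at least $z$. Consequently, the subgroup that these numbers generate in $(\ZZ/p\ZZ)^\times$ has order at most $2x^{0.76}$.

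Let $J=\lfloor(2x^{0.76})^{1/4}\rfloor$. By the pigeonhole principle, two of the $(J+1)^4$ products $5^{j_1}13^{j_2}17^{j_3}29^{j_4}$ with $0\le j_t\le J$ agree modulo $p$. Hence $p$ divides the numerator of
\[
5^{j_1}13^{j_2}17^{j_3}29^{j_4}-1
\]
for some nonzero integer vector $(j_1,\dots,j_4)\in[-J,J]^4$. There are $O(J^4)$ such numerators. Each is nonzero and has modulus at most $32045^J$, and so has $O(J)$ prime factors. Thus only $O(J^5)=O(x^{0.95})$ of the sieved primes fail to be admissible. For large $x$ this is less than $cx/\ln^4x$, which proves the lemma.

\section{Proof of Proposition~\ref{prop:golden}}
\label{app:golden}

Let $\phi=(1+\sqrt5)/2$, let $\sigma$ fix $i$ and send $\phi$ to $1-\phi$, and put $D(x)=\diag(x,\sigma x)$. The Golden code~\cite{brv05} has a unitary generating matrix, and its lattice is
\[
\Lambda=\Big\{\tfrac1{\sqrt5}D(1+i-i\phi)\big(D(x_0)+D(x_1)U\big):\ x_0,x_1\in\ZZ[i][\phi]\Big\},\qquad U=\begin{pmatrix}0&1\\ i&0\end{pmatrix}.
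\]
Its nonzero elements are invertible. Since $U^2=iI$ and $UD(x)=D(\sigma x)U$, it is preserved by right multiplication by $U$, by $E_1=D(\phi)$ and by $E_2=D(1-\phi)$.

Give $X\in\Lambda$ the length $\|B^{-1/2}X\|_F$, and let $X_0$ have length $\lambda_1$. Let $\mathcal V$ be the algebra $\CC I+\CC U$. For nonzero $X\in\Lambda$, the lattice points $X,iX,XU,iXU$ have equal length and form a real basis of $X\mathcal V$. In particular, $\lambda_1=\lambda_4$.

We next show that $\lambda_5=\lambda_8$. There is a lattice point $Y\notin X_0\mathcal V$ of length at most $\lambda_5$. The subspaces $X_0\mathcal V$ and $Y\mathcal V$ are spanned by lattice points, and hence so is their intersection. A nonzero lattice point $X_0A=YA'$ in the intersection, with $A,A'\in\mathcal V$, would be invertible. This would give $Y=X_0A(A')^{-1}\in X_0\mathcal V$, a contradiction. The intersection is therefore zero, and the two bases supply eight independent vectors of length at most $\lambda_5$.

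Minkowski's second theorem for the Euclidean norm states that $\prod_{j=1}^n\lambda_j^2\le\gamma_n^nV^2$ for an $n$-dimensional lattice of covolume $V$. Here $\gamma_n$ is Hermite's constant, and $\gamma_8=2$~\cite{martinet}. With $V=2^{-2C(H)}$ this gives
\begin{equation}
\lambda_1\lambda_8\le2\cdot2^{-C(H)/2}.\label{eq:gold}
\end{equation}

Since $E_1E_1^\dagger+E_2E_2^\dagger=3I$, the squared lengths of $X_0E_1$ and $X_0E_2$ add up to $3\lambda_1^2$. Choose $j$ for which the squared length of $X_0E_j$ is at most $\frac32\lambda_1^2$. The matrices $I,U,E_j,E_jU$ are independent over $\CC$, so $\lambda_8^2\le\frac32\lambda_1^2$. Together with~\eqref{eq:gold}, this yields
\[
\lambda_8^2\le\sqrt{3/2}\;\lambda_1\lambda_8\le\sqrt6\cdot2^{-C(H)/2}.
\]
Hence $R(P,H)=-2\log\lambda_8^2\ge C(H)-\log6$.

\end{document}
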